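\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}

\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\numberwithin{equation}{section}

\title[Periodic unique beta-expansions: a short proof]
{Periodic unique beta-expansions:\\
a short proof of the Sharkovski\u{\i} ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Fix $n\ge2$ and consider the bases $\be\in(1,2)$ which admit a unique
$\be$-expansion that is purely periodic of smallest period $n$.
Allouche, Clarke and Sidorov proved that these bases form an interval
$(\be_n,2)$, and that the numbers $\be_n$ are arranged in the
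Sharkovski\u{\i} order.

We give a short, self-contained proof of this theorem. We attach a norm
to each periodic sequence and compute the least norm for each period.
The proof needs no lexicographic order, no expansion of $1$, and no
appeal to Sharkovski\u{\i}'s theorem.
\end{abstract}

\maketitle

\section{History of the problem and statement of results}
\label{sec:intro}

This note belongs to the study of numbers that have only one expansion
in a non-integer base (\cite{ACS, EJK, GS, KL}).

Given $\be\in(1,2)$, a \emph{$\be$-expansion} of $x$ is a sequence
$\e=(\e_k)_{k\ge1}$ of zeros and ones such that
\[
x=\sum_{k=1}^\infty \e_k\be^{-k}.
\]
The numbers that have a $\be$-expansion are exactly the points of
$I_\be=[0,\frac1{\be-1}]$. Indeed, for $x\in I_\be$ at least one of
$\be x$ and $\be x-1$ lies in $I_\be$, and this step can be iterated.
We need no other fact about expansions. Call $\e$ a \emph{unique
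$\be$-expansion} if no other sequence represents the same number.

Erd\H os, Jo\'o and Komornik \cite{EJK} showed that below the golden
ratio $G$ every interior point of $I_\be$ has a continuum of expansions.
Glendinning and Sidorov \cite{GS} showed that the set of unique
expansions is countably infinite for $G<\be<\be_{KL}$ and uncountable
for $\be\ge\be_{KL}$, where $\be_{KL}\approx1.78723$ is the constant of
Komornik and Loreti \cite{KL}. The order in which the periodic ones
appear was found by Allouche, Clarke and Sidorov \cite{ACS}. It is the
\emph{Sharkovski\u{\i} ordering}, which on the integers $n\ge2$ reads
\[
2\lhd4\lhd8\lhd\cdots\ \cdots\lhd4\cdot5\lhd4\cdot3\lhd\cdots
\lhd2\cdot5\lhd2\cdot3\lhd\cdots\lhd7\lhd5\lhd3 .
\]
In other words, $2$ is the least element, the even numbers lie below
the odd ones, the odd numbers are in reverse order, and $2n\lhd2m$ if
and only if $n\lhd m$.

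Let $U_n$ be the set of $\be\in(1,2)$ for which some unique
$\be$-expansion is purely periodic of smallest period $n$.

\begin{thm}[Allouche, Clarke and Sidorov \cite{ACS}]\label{thm:main}
For each $n\ge2$ there is $\be_n\in(1,2)$ such that $U_n=(\be_n,2)$.
For $n,m\ge2$, the inequality $\be_n<\be_m$ holds if and only if
$n\lhd m$.
\end{thm}

Two proofs are given in \cite{ACS}. The first translates the problem
into lexicographic inequalities, using Parry's theory \cite{Pa} and a
criterion from \cite{GS}. It then finds the least admissible sequence
of each period by a combinatorial analysis that goes back to Allouche
\cite{A}. The second applies Sharkovski\u{\i}'s theorem \cite{Sh} to
trapezoidal maps, and needs a further combinatorial argument because
the passage to these maps can halve a period. Later, Anu\v si\'c, Bruin
and \v Cin\v c \cite{ABC} proved a closely related forcing theorem for
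symmetric Lorenz maps, again from Sharkovski\u{\i}'s theorem, together
with kneading theory. An extension of Theorem~\ref{thm:main} to larger
digit sets is due to Ge and Tan \cite{GT}.

Our proof compares real numbers instead of sequences. We write the
digits as $\pm1$ and measure a periodic sequence by the largest modulus
of its tails, summed as power series in $t=1/\be$. Uniqueness is then a
single inequality for this norm. The least norm $N_n(t)$ in period $n$
turns out to satisfy
\begin{gather*}
N_2(t)=\frac1{1+t},\qquad
N_n(t)=\frac1{1+t}\Bigl(1+\frac{2t}{1-t^n}\Bigr)\quad(n\ge3\text{ odd}),\\
N_{2n}(t)=1+t(1-t)N_n(t^2)\quad(n\ge2),
\end{gather*}
and the Sharkovski\u{\i} ordering can be read off from these formulae,
for every $t\in(0,1)$.

\begin{rmk}
Several ingredients are borrowed. The extremal words $1(10)^m$, the
threshold sequence $1(10)^\infty$ and the doubling of periods by the
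Thue--Morse morphism all come from \cite{A, ACS}.
Lemma~\ref{lem:unique} is a form of the usual uniqueness criterion
(compare \cite{EJK, GS}). The choice of origin in Lemma~\ref{lem:odd}
is the idea of the cycle lemma of Dvoretzky and Motzkin \cite{DM}.
Power series with coefficients $\pm1$ are familiar from kneading theory
\cite{MT}, and the Thue--Morse product solves a related extremal
problem in the work of Dubickas \cite{Du}. What we add is the exact
computation of $N_n(t)$, which replaces both the lexicographic theory
and the forcing theorem. No result from these papers is used in the
proof.
\end{rmk}

Section~\ref{sec:proof} contains the whole proof.
Section~\ref{sec:final} extracts from it an equation for $\be_n$ and
the first cycle of each period.

\section{Proof of the main theorem}\label{sec:proof}

\begin{Def}
For $n\ge2$, let $P_n$ be the finite, non-empty set of sequences
$s\in\{-1,1\}^{\Z}$ of smallest period $n$. For $s\in P_n$ and
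$t\in(0,1)$, put
\[
v_k=v_k(s,t)=\sum_{j=0}^\infty s_{k+j}t^j,\qquad
\|s\|_t=\max_{k\in\Z}|v_k|,\qquad
N_n(t)=\min_{s\in P_n}\|s\|_t .
\]
\end{Def}

Note that $v_k=s_k+tv_{k+1}$, and that shifting $s$ or replacing it by
$-s$ does not change $\|s\|_t$. The rule $s_k=2\e_k-1$ $(k\ge1)$
identifies $P_n$ with the set of purely periodic 0-1 sequences of
smallest period $n$.

\begin{lemma}\label{lem:max}
If $s\in P_n$, then $\|s\|_t<\frac1{1-t}$ and
$\max_k(-s_kv_{k+1})=\|s\|_t$.
\end{lemma}

\begin{proof}
The inequality holds because each series $v_k$ has terms of both signs.
For the equality, replace $s$ by $-s$ if necessary, so that
$v_{k+1}=\|s\|_t$ for some $k$. If $s_k=1$, then
$v_k=1+t\|s\|_t>\|s\|_t$, which is impossible. Hence $s_k=-1$ and
$-s_kv_{k+1}=\|s\|_t$. No term $-s_iv_{i+1}$ can be larger.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\be\in(1,2)$ and $t=1/\be$. The sequence $\e$ corresponding to
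$s\in P_n$ is a unique $\be$-expansion if and only if
\[
\frac t{1-t}+t\|s\|_t<2 .
\]
\end{lemma}

\begin{proof}
We have $2\sum_{k\ge1}\e_kt^k=\frac t{1-t}+\sum_{k\ge1}s_kt^k$, so we
may work with the digits $\pm1$. Since every point of $I_\be$ has an
expansion, the sums $\sum_{j\ge0}\pm t^j$ fill the interval
$|y|\le\frac1{1-t}$. Thus there is a second expansion, first differing
from $\e$ at the place $k$, if and only if
$s_k+tv_{k+1}=-s_k+ty$ for some such $y$, that is, if and only if
\[
|2+ts_kv_{k+1}|\le\frac t{1-t}.
\]
The number $2+ts_kv_{k+1}$ always exceeds $-\frac t{1-t}$. So $\e$ is
unique if and only if this number exceeds $\frac t{1-t}$ for all $k$.
By Lemma~\ref{lem:max}, its least value is $2-t\|s\|_t$.
\end{proof}

The Sharkovski\u{\i} ordering enters through the next statement, whose
proof we postpone for a moment.

\begin{prop}\label{prop:order}
If $n,m\ge2$ and $n\lhd m$, then $N_n(t)<N_m(t)$ for all $t\in(0,1)$.
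\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:unique}, a base $\be\in(1,2)$ lies in $U_n$ if and
only if $g_n(1/\be)<2$, where
\[
g_n(t)=\frac t{1-t}+tN_n(t)
=\min_{s\in P_n}\ \max_{0\le k<n}\ \max_{\pm}\
\sum_{j=0}^\infty(1\pm s_{k+j})t^{j+1}.
\]
Each of these finitely many series has non-negative coefficients, not
all zero. Hence $g_n$ is continuous and strictly increasing on $(0,1)$.
Moreover, $g_n(\frac12)<2$ by Lemma~\ref{lem:max}, and
$g_n(t)\to\infty$ as $t\to1$. So $g_n(t_n)=2$ for exactly one
$t_n\in(\frac12,1)$, and $U_n=(\be_n,2)$ with $\be_n=1/t_n$.

If $n\lhd m$, then Proposition~\ref{prop:order} gives
$g_n(t_m)<g_m(t_m)=2$. Therefore $t_m<t_n$, that is, $\be_n<\be_m$.
The converse follows because $\lhd$ is a total order.
\end{proof}

To prove Proposition~\ref{prop:order} we compute $N_n$, first for odd
periods and then for even ones. The two cases are separated by the
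number
\[
c=c(t)=1+t-t^2+t^3-\cdots=\frac{1+2t}{1+t}.
\]

\begin{lemma}\label{lem:odd}
If $n\ge3$ is odd, then
\[
N_n(t)=\frac1{1+t}\Bigl(1+\frac{2t}{1-t^n}\Bigr).
\]
In particular, $c<\dots<N_7(t)<N_5(t)<N_3(t)$.
\end{lemma}

\begin{proof}
For $s\in P_n$ put $e_k=\frac12(s_k+s_{k+1})\in\{-1,0,1\}$. Then
\begin{equation}\label{eq:e}
(1+t)v_k=s_k+2t\sum_{j=0}^\infty e_{k+j}t^j .
\end{equation}
Suppose first that $s_0\dots s_{n-1}$ is the word ${+}({+}{-})^{(n-1)/2}$.
Then $e_k=1$ if $n$ divides $k$, and $e_k=0$ otherwise. So $s\in P_n$,
and \eqref{eq:e} gives $(1+t)\|s\|_t\le1+\frac{2t}{1-t^n}$.

Now let $s\in P_n$ be arbitrary. The sum
$e_0+\dots+e_{n-1}=s_0+\dots+s_{n-1}$ is odd, so after a change of sign
we may assume that it is at least $1$. The partial sums
$e_0+\dots+e_{i-1}$ $(i\ge0)$ then tend to $+\infty$. Move the origin
to the last $i$ at which they take their minimum. After this shift,
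\[
S_j:=e_0+\dots+e_j\ge1\qquad\text{for all } j\ge0 .
\]
In particular $e_0=1$, so $s_0=1$. Since $S_{j+n}\ge S_j+1$, we have
$S_j\ge1+\lfloor j/n\rfloor$, and therefore
\[
\sum_{j=0}^\infty e_jt^j=(1-t)\sum_{j=0}^\infty S_jt^j
\ge(1-t)\sum_{j=0}^\infty\bigl(1+\lfloor j/n\rfloor\bigr)t^j
=\frac1{1-t^n}.
\]
By \eqref{eq:e}, $(1+t)v_0\ge1+\frac{2t}{1-t^n}$.
\end{proof}

\begin{lemma}\label{lem:even}
If $n\ge2$, then
\[
N_{2n}(t)=1+t(1-t)N_n(t^2)<c .
\]
\end{lemma}

\begin{proof}
For $r\in\{-1,1\}^{\Z}$ define its Thue--Morse image $s=\varphi(r)$ by
$s_{2k}=r_k$ and $s_{2k+1}=-r_k$. Both signs have frequency $\frac12$
in $s$, so any period of $s$ is even. Also, $2p$ is a period of $s$ if
and only if $p$ is a period of $r$. Hence $s\in P_{2n}$ if and only if
$r\in P_n$. In that case, with $u_k=v_k(r,t^2)$, we have
\[
v_{2k}=(1-t)u_k,\qquad v_{2k+1}=-r_k+t(1-t)u_{k+1}.
\]
Apply Lemma~\ref{lem:max} to $r$ and $t^2$. It shows that $|v_{2k}|<1$,
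and that the largest value of $|v_{2k+1}|=|1-t(1-t)r_ku_{k+1}|$ is
$1+t(1-t)\|r\|_{t^2}$. Thus
\[
\|\varphi(r)\|_t=1+t(1-t)\|r\|_{t^2}<1+\frac{t(1-t)}{1-t^2}=c .
\]

It remains to show that every $s\in P_{2n}$ with $\|s\|_t\le c$ is a
shift of some $\varphi(r)$. Call $k$ a \emph{repetition} if
$s_k=s_{k+1}$. If all repetitions have the same parity, then after a
shift they are all odd. This means that $s_{2k+1}=-s_{2k}$ for all $k$,
as required.

Otherwise two consecutive repetitions have opposite parity. After a
shift and a change of sign, they are $0$ and an odd number $d>0$, and
$s_0=1$. Then $s_0\dots s_{d+1}={+}({+}{-})^{(d-1)/2}{+}{+}$, whence
\[
v_0=1+(t-t^2+\dots+t^d)+t^{d+1}v_{d+1}
=c+t^{d+1}\Bigl(\frac1{1+t}+v_{d+1}\Bigr).
\]
Since $v_{d+1}=1+tv_{d+2}\ge1-tc$, the last bracket is at least
$\frac1{1+t}+1-tc=2(1-t)>0$. So $v_0>c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
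The set $P_2$ consists of the two alternating sequences, so
$N_2(t)=\frac1{1+t}$. Together with Lemmas~\ref{lem:odd}
and~\ref{lem:even}, this gives, for every $\ell\ge2$,
\[
N_2(t)<1\le N_{2\ell}(t)<c<\dots<N_7(t)<N_5(t)<N_3(t).
\]
This settles all pairs $n\lhd m$ in which $n=2$ or $m$ is odd. In any
other pair, $n=2n'$ and $m=2m'$ with $n',m'\ge2$ and $n'\lhd m'$. By
induction on $n$ (for all $m$ and $t$ at once) we have
$N_{n'}(t^2)<N_{m'}(t^2)$, and Lemma~\ref{lem:even} gives
$N_n(t)<N_m(t)$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Final remarks}\label{sec:final}

\begin{rmk}
The proof yields an equation for $\be_n$. Put $D_n(t)=1-tN_n(t)$ for
$n\ge2$, and $D_1(t)=\frac1{1-t}$. The formulae for $N_n$ become
\[
D_q(t)=\frac{1-2t^2-t^q}{(1+t)(1-t^q)}\quad(q\ge3\text{ odd}),\qquad
D_{2n}(t)=(1-t)D_n(t^2)\quad(n\ge1).
\]
The equation $g_n(t)=2$ says that $D_n(t)=\frac{2t-1}{1-t}$. So if
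$n=2^kq\ge2$ with $q$ odd, then $1/\be_n$ is the only root in $(0,1)$ of
\[
D_q\bigl(t^{2^k}\bigr)\prod_{i=0}^{k-1}\bigl(1-t^{2^i}\bigr)
=\frac{2t-1}{1-t}.
\]
For $n=2$ this is $t^2+t=1$. Hence $\be_2=G$, and $\be_n>G$ for all
$n\ge3$. For $n=3,4,5,6$ the equation gives
$\be_n\approx1.83929$, $1.75488$, $1.81240$, $1.78854$, in agreement
with the table in \cite{ACS}.
\end{rmk}

\begin{rmk}
The cases of equality identify the first cycle of each period. In
Lemma~\ref{lem:odd}, equality forces $S_j=1+\lfloor j/n\rfloor$ for all
$j$, which determines $s$. In Lemma~\ref{lem:even}, the minimizers are
the shifts of the images under $\varphi$ of the minimizers for $n$ and
$t^2$. So for $n=2^kq\ge2$ with $q$ odd, and for every $t$, the
minimum $N_n(t)$ is attained only at
\[
\varphi^k\Bigl(\bigl({+}({+}{-})^{(q-1)/2}\bigr)^\infty\Bigr),
\]
up to shift and sign. By Lemma~\ref{lem:unique} and continuity, these
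are the only unique expansions of smallest period $n$ when $\be$ is
slightly larger than $\be_n$. They are the cycles described in
\cite[Section~2]{ACS}.
\end{rmk}

\end{document}
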